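\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Oo}{\mathcal O}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\chitop}{\chi_{\mathrm{top}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\let\ph\varphi

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{note}[proposition]{Remark}

\title[Threefolds with monodromy group of order two]{On threefolds with
  monodromy group of order two and their dual varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vanishing cycles, monodromy, dual variety, Hodge index theorem}

\subjclass{14D05, 14N05, 14J30}

\begin{document}

\begin{abstract}
We give a short proof of the classification of smooth projective
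threefolds whose hyperplane sections have monodromy group $\Z/2\Z$. The
proof uses neither adjunction theory nor any classification of threefolds
or vector bundles. We show that a general plane section of the dual
variety is smooth, and compute two degrees on this curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a smooth complex projective threefold other than a
linear subspace, and let $X^*\subset(\PP^N)^*$ be its dual variety. The
smooth hyperplane sections $Y$ of $X$ are parametrized by
$(\PP^N)^*\setminus X^*$, so the fundamental group of this complement
acts on $H^2(Y,\Q)$. The resulting subgroup of $\mathrm{GL}(H^2(Y,\Q))$
is the \emph{monodromy group} of~$X$. The purpose of this paper is to
give a simple proof of the following result.

\begin{theorem}[{Lvovski \cite[Theorem 1.1]{Lvovski}}]\label{main}
The smooth projective threefolds with monodromy group $\Z/2\Z$ are
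exactly the following:
\begin{enumerate}
\item the smooth quadric in $\PP^4$;
\item $v_2(\PP^3)\subset\PP^9$ and its isomorphic projections;
\item the one-point blowup of $\PP^3$, embedded in $\PP^8$ by the
  quadrics through that point, and its isomorphic projections;
\item $\PP^1\times\PP^1\times\PP^1\subset\PP^7$ in the Segre embedding.
\end{enumerate}
\end{theorem}

It is easy to see (Proposition~\ref{order2}) that the monodromy group is
$\Z/2\Z$ if and only if
\begin{equation}\label{eq:hyp}
  b_2(Y)=b_2(X)+1.
\end{equation}
F.~L.~Zak~\cite{Zak} announced that these conditions are also equivalent
to $X^*$ being a normal hypersurface, and that such threefolds can be
classified by means of the second fundamental form. The proof
in~\cite{Lvovski} goes another way. It starts from Sommese's
adjunction-theoretic list~\cite{Sommese86} of threefolds with
$h^0(\omega_X(1))=0$ and inspects seven classes of varieties. This
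requires Deligne's description of finite monodromy groups, together with
the classifications of very ample rank~$2$ bundles with $c_2=2$, of
varieties of degree~$4$, and of Del Pezzo threefolds. Earlier, and also
within adjunction theory, Y.~Fukuma~\cite{Fukuma} had classified the
manifolds with an ample and spanned line bundle that satisfy the analogue
of~\eqref{eq:hyp}. More recently T.~Fedorov~\cite{Fedorov} used Sommese's
list to treat the case $b_2(Y)=b_2(X)+2$. A more conceptual proof of
Theorem~\ref{main} is asked for in~\cite{Lvovski}.

Our proof uses none of the results just mentioned. Since there is only
one vanishing cycle up to sign, a hyperplane section with isolated
singularities can have nothing worse than one node. Hence a general plane
section $\Gamma$ of $X^*$ is a smooth curve, say of degree~$m$. This
forces $b_1(X)=0$ and determines the degrees on $\Gamma$ of the canonical
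class $K$ and the hyperplane class $L$ of~$X$. With $A=K+2L$, the
Riemann--Roch theorem and the class formula then read
\[
  m(m-4)=2A^2L+4AL^2,\qquad m\ge AL^2+4.
\]
By the Hodge index theorem, this is possible only if $X$ is a quadric or
$Y$ is an anticanonical Del Pezzo surface. In the latter case we
recover $X$ by extending a map from~$Y$. The only classification that we
quote is the classical one of Del Pezzo surfaces. On the other hand,
\cite{Lvovski} also describes other finite monodromy groups, about which
we say nothing.

The separate techniques are well known. Mapping Milnor lattices to the
lattice of vanishing cycles is a standard way to show that the latter is
large (see~\cite{Beauville}). The class formula in terms of Betti numbers
goes back to Landman, and Lanteri and Turrini~\cite{LT} used the class
formula to study threefolds with $\deg X^*$ small. Our use of the Hessian
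is analogous to Ein's self-duality of the normal bundle of a contact
locus~\cite{Ein}. Extension of linear systems from an ample divisor is
the method of Sommese~\cite{Sommese76} and Fujita~\cite{Fujita}, and our
last section proves directly a small part of the Fujita--Iskovskikh
classification of Del Pezzo threefolds.

Sections~\ref{sec:notation} and~\ref{sec:survey} contain the notation and
the classical facts that we use. In Section~\ref{sec:dual} we study
$X^*$, in Section~\ref{sec:numerics} we carry out the computation
described above, and in Section~\ref{sec:end} we identify~$X$.

\section{Notation and conventions}\label{sec:notation}

We work over $\C$. Replacing $\PP^N$ by the linear span of $X$ does not
affect the monodromy group, so we assume that $X$ spans~$\PP^N$.

For $\alpha\in(\PP^N)^*$, the corresponding hyperplane section of $X$ is
denoted by~$Y_\alpha$. We put $U=(\PP^N)^*\setminus X^*$, and $Y$ stands
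for $Y_\alpha$ with $\alpha\in U$. We identify $H_2(Y)$ with $H^2(Y)$ by
Poincar\'e duality and use the ordinary intersection form, with no change
of sign. A \emph{node} is a hypersurface singularity with nondegenerate
Hessian.

Line bundles are often written additively. We put $K=\omega_X$,
$L=\Oo_X(1)$, and $d=L^3\ge2$.

\section{A survey of some classical results}\label{sec:survey}

Everything in this section is standard.

\subsection{Lefschetz theory}\label{sub:Lefschetz}
See~\cite{Lamotke} for the following facts. One has $b_1(Y)=b_1(X)$, and
the restriction $H^2(X,\Z)\to H^2(Y,\Z)$ is injective with torsion-free
cokernel. Thus the space
\[
  \ev(Y)=\Ker\bigl(H_2(Y,\Q)\to H_2(X,\Q)\bigr)
\]
has dimension $b_2(Y)-b_2(X)$.

If $X^*$ is not a hypersurface, then $\ev(Y)=0$ and the monodromy group
is trivial. If $X^*$ is a hypersurface of degree~$m$, then a general
pencil of hyperplane sections has $m$ singular members, each with one
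node. The corresponding vanishing cycles $\delta_i\in H_2(Y,\Z)$ span
$\ev(Y)$ and satisfy $\delta_i^2=-2$, and the reflections
$x\mapsto x+(x\cdot\delta_i)\delta_i$ generate the monodromy group. If
$C$ is the base curve of the pencil, a count of Euler characteristics
gives the \emph{class formula}
\begin{equation}\label{eq:class}
  m=2\chitop(Y)-\chitop(X)-\chitop(C).
\end{equation}

\begin{proposition}\label{order2}
The monodromy group of $X$ is $\Z/2\Z$ if and only if \eqref{eq:hyp}
holds. This is the case for all the varieties listed in
Theorem~\ref{main}.
\end{proposition}

\begin{proof}
The group has order two if and only if there is at least one generating
reflection and all of them coincide, that is, if and only if the
$\delta_i$ span a line. In cases (1)--(4) of the theorem, $Y$ is
respectively a quadric, a quadric, a quadric blown up at a point, and a
Del Pezzo surface of degree~$6$. So $(b_2(X),b_2(Y))$ equals $(1,2)$,
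$(1,2)$, $(2,3)$, and $(3,4)$.
\end{proof}

\subsection{Zariski's theorems}\label{sub:Zariski}
For a general plane $\Pi\subset(\PP^N)^*$, the map
$\pi_1(\Pi\cap U)\to\pi_1(U)$ is surjective. The fundamental group of the
complement of a smooth curve in $\PP^2$ is cyclic and is generated by a
meridian, that is, by a small loop around the curve.
See~\cite[Chapter~4]{Dimca}.

\subsection{Milnor fibers}\label{sub:Milnor}
Let $f\colon(\C^3,0)\to(\C,0)$ have an isolated critical point and Milnor
fiber~$M$. The Milnor fiber of a critical point of a sufficiently small
deformation of $f$ embeds in $M$ as an open oriented submanifold. The
intersection form on $H_2(M,\Q)$ has rank~$1$ for a node and rank~$2$ for
the singularity $A_2$, given by $x^2+y^2+z^3$. See~\cite[Part~I]{AGV}.

\subsection{Del Pezzo surfaces}\label{sub:DP}
A smooth surface $Y$ with $-K_Y$ ample is rational. If $-K_Y$ is very
ample, then $Y$ is $\PP^1\times\PP^1$ or the blowup of $\PP^2$ at
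$s\le6$ points in general position. A \emph{root} is a class
$\delta\in\Pic Y$ such that $\delta^2=-2$ and $\delta\cdot K_Y=0$. On
$\PP^1\times\PP^1$, a root is a difference of the two rulings. On the
blowup, let $h$ be the pullback of a line and $e_1,\dots,e_s$ the
exceptional classes. Up to sign and renumbering, the roots are
\begin{equation}\label{eq:roots}
  e_1-e_2,\qquad h-e_1-e_2-e_3,\qquad 2h-e_1-\dots-e_6.
\end{equation}
See~\cite[Chapter~IV]{Manin}. We will use this list in the following
form.

\begin{lemma}\label{roots}
If $-K_Y$ is very ample and $\delta$ is a root, then one of the following
holds.
\begin{itemize}
\item[(a)] There is a blowup $\sigma\colon Y\to S$ of a smooth quadric
  $S\subset\PP^3$ at $r\ge0$ distinct points such that $\delta=f_1-f_2$,
  where $f_1,f_2$ are the pullbacks of the two rulings.
\item[(b)] $Y$ is the blowup of $\PP^2$ at three points and
  $\pm\delta=h-e_1-e_2-e_3$.
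\end{itemize}
\end{lemma}

\begin{proof}
The case $Y=\PP^1\times\PP^1$ is clear. If $\delta=e_1-e_2$, contracting
the disjoint lines $h-e_1-e_2,e_3,\dots,e_s$ gives~(a), with
$f_1=h-e_2$ and $f_2=h-e_1$. The quadratic transformation centered at the
first three points gives another blowdown to $\PP^2$, with
$h'=2h-e_1-e_2-e_3$, $e_1'=h-e_2-e_3$, and $e_i'=e_i$ for $i>3$. Since
\[
  2h-e_1-\dots-e_6=h'-e_4'-e_5'-e_6',\qquad h-e_2-e_3-e_4=e_1'-e_4',
\]
the third type in~\eqref{eq:roots} reduces to the second, and the second
reduces to the first unless $s=3$.
\end{proof}

\section{The dual variety}\label{sec:dual}

For the rest of the paper we assume that $\dim\ev(Y)=1$. In particular,
$X^*$ is a hypersurface; let $m$ be its degree.

\begin{lemma}\label{one-node}
If $\alpha\in X^*$ and the singularities of $Y_\alpha$ are isolated, then
$Y_\alpha$ has exactly one singular point, and this point is a node.
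\end{lemma}

\begin{proof}
A nearby smooth section $Y$ contains disjoint Milnor fibers $M_i$ of the
singular points of~$Y_\alpha$. Each $M_i$ lies in a ball in $X$, so we
obtain a map $\bigoplus H_2(M_i,\Q)\to\ev(Y)$ that respects the
intersection forms. Therefore the ranks of the intersection forms of
the $M_i$ add up to at most~$1$.

A node contributes~$1$. It remains to see that a singularity
$f(x,y,z)=0$ with degenerate Hessian contributes at least~$2$. Choose the
coordinates so that the quadratic part of $f$ does not involve~$z$. For
small $\varepsilon\ne0$, the quadratic part of
$f+\varepsilon(x^2+y^2+z^3)$ is a nondegenerate form in $x,y$, and the
coefficient of $z^3$ is nonzero. So this function has an $A_2$
singularity at the origin, and Section~\ref{sub:Milnor} applies.
\end{proof}

Let $J$ be the bundle of $1$-jets of $L$, so that there is an exact
sequence
\begin{equation}\label{eq:jets}
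  0\to\Omega^1_X\otimes L\to J\to L\to0.
\end{equation}
The jets of linear forms generate $J$ and define a section of
$J\boxtimes\Oo(1)$ on $X\times(\PP^N)^*$. Its zero scheme is the conormal
variety
\[
  W=\{(x,\alpha)\colon Y_\alpha\text{ is singular at }x\},
\]
a $\PP^{N-4}$-bundle over~$X$. The fiber of the projection
$\pi\colon W\to X^*$ over $\alpha$ is the singular scheme of~$Y_\alpha$.
Let $B\subset X^*$ be the closed set over which the fibers are infinite,
and put $Z=X^*\setminus B$.

\begin{proposition}\label{smooth}
The map $\pi$ is an isomorphism over~$Z$. A general plane section
$\Gamma$ of $X^*$ is a smooth curve contained in~$Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{one-node}, each fiber of $\pi$ over $Z$ is one reduced
point. Being proper, $\pi^{-1}(Z)\to Z$ is thus a surjective closed
embedding, hence an isomorphism. In particular, $Z$ is smooth. Since $W$
is irreducible and $\dim W=\dim X^*=N-1$, we have
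$\dim\pi^{-1}(B)\le N-2$ and so $\dim B\le N-3$. Therefore a general
plane misses $B$, and by Bertini's theorem it is transversal to~$Z$.
\end{proof}

\begin{note}
It follows that the hypersurface $X^*$ is normal, as announced
in~\cite{Zak}.
\end{note}

We identify $Z$ with a dense open subset of $W$ and denote by
$\gamma\colon Z\to X$ the projection. It is dominant, and
$\gamma(\alpha)$ is the node of~$Y_\alpha$.

\begin{proposition}\label{b1}
One has $b_1(X)=0$.
\end{proposition}

\begin{proof}
Otherwise $X$ has a connected unramified double cover $\tilde X\to X$.
Let $\tilde Y_\alpha\subset\tilde X$ be the preimage of $Y_\alpha$. These
surfaces form a smooth proper family over $U$, and have two nodes for
$\alpha\in Z$. The nodes form the double cover $Z\times_X\tilde X$
of~$Z$. This cover is connected, since it is Zariski open in the
projective bundle $W\times_X\tilde X$ over~$\tilde X$. Hence some loop
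$\alpha(t)$ in $Z$ interchanges the two nodes.

A complex line bundle on a circle is trivial, so we can push this loop
off $Z$ along a nowhere vanishing normal field. We obtain a nearby loop
$\beta(t)$ in~$U$. The two nodes of $\tilde Y_{\alpha(t)}$ give two
disjoint vanishing spheres in $\tilde Y_{\beta(t)}$, whose classes are
well defined up to sign and vary continuously with~$t$. If $v_1,v_2$ are
these classes for $t=0$, then
\[
  v_1^2=v_2^2=-2,\qquad v_1\cdot v_2=0,
\]
and the monodromy along $\beta$ takes $v_1$ to $\pm v_2$.

On the other hand, $\Gamma$ is smooth, so by Section~\ref{sub:Zariski}
the group $\pi_1(U)$ is generated by a meridian of~$X^*$. All meridians
of the irreducible hypersurface $X^*$ are conjugate, so we may take the
one around $\alpha(0)$. By the Picard--Lefschetz formula it acts as the
product of the reflections in $v_1$ and~$v_2$. Thus the orbit of $v_1$ is
$\{\pm v_1\}$, a contradiction.
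\end{proof}

\section{The numerical computation}\label{sec:numerics}

\begin{lemma}\label{degrees}
One has
\begin{align*}
  L\cdot c_2(J)&=\deg\gamma^*L|_\Gamma=m(m-1),\\
  K\cdot c_2(J)&=\deg\gamma^*K|_\Gamma=-\tfrac32m^2.
\end{align*}
\end{lemma}

\begin{proof}
If $\xi$ is the hyperplane class of $(\PP^N)^*$, then the class of $W$ is
$c_4(J\boxtimes\Oo(1))=\sum c_i(J)\xi^{4-i}$. Multiplying by $\xi^{N-2}$
and pushing forward to $X$, we get $\gamma_*[\Gamma]=c_2(J)$. This gives
the first equality in each line.

By biduality, $\gamma(\alpha)$ is the tangent hyperplane to $X^*$
at~$\alpha$. So $\gamma$ is given by the partial derivatives of the
equation of $X^*$. They have no common zero on $Z$, whence
$\gamma^*L\cong\Oo_Z(m-1)$.

A linear form $s$ defining $Y_\alpha$ is a section of $L$ whose $1$-jet
vanishes at $x=\gamma(\alpha)$. Its Hessian at $x$ is a bilinear form on
the tangent space of $X$ with values in the fiber of~$L$. This form is
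nondegenerate because $x$ is a node, and it depends linearly on $s$,
which runs over the fiber of $\Oo_Z(-1)$ at~$\alpha$. We obtain an
isomorphism
\[
  \gamma^*T_X\cong\gamma^*(\Omega^1_X\otimes L)\otimes\Oo_Z(1)
  \cong\gamma^*\Omega_X^1\otimes\Oo_Z(m).
\]
Taking determinants gives $\gamma^*(-2K)\cong\Oo_Z(3m)$. Since
$\deg\Gamma=m$, the lemma follows.
\end{proof}

\begin{proposition}\label{DelPezzo}
Either $X$ is a quadric in $\PP^4$, or $-K_Y=L|_Y$.
\end{proposition}

\begin{proof}
Put $A=K+2L$ and $k=AL^2$. For the curve $C$ in~\eqref{eq:class} we have
$K_C=A|_C$, so $k=-\chitop(C)\ge-2$.

By Lemma~\ref{degrees}, $\gamma^*(K+L)$ has negative degree on the
irreducible curve~$\Gamma$. The curves $\gamma(\Gamma)$ sweep out a dense
subset of $X$, so $H^0(X,K+L)=0$. Kodaira vanishing and Riemann--Roch now
give
\[
  0=24\chi(X,K+L)=A\cdot\bigl(c_2(X)+2KL+2L^2\bigr).
\]
From~\eqref{eq:jets} we find
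\[
  c_2(J)=c_2(X)+3KL+6L^2=\bigl(c_2(X)+2KL+2L^2\bigr)+L(A+2L),
\]
and therefore $A\cdot c_2(J)=A^2L+2k$. But $A\cdot c_2(J)=m(m-4)/2$ by
Lemma~\ref{degrees}. Thus
\begin{equation}\label{eq:key}
  (m-2)^2=2A^2L+4k+4.
\end{equation}

By Proposition~\ref{b1} and~\eqref{eq:hyp}, we have
$\chitop(X)=2+2b_2(X)-b_3(X)$ and $\chitop(Y)=3+b_2(X)$. So the class
formula~\eqref{eq:class} becomes
\[
  m-2=k+2+b_3(X)\ge k+2\ge0.
\]
Substituting this in~\eqref{eq:key} gives the first of the inequalities
\[
  k^2\le 2A^2L\le\frac{2k^2}{d};
\]
the second is the Hodge index theorem on~$Y$.

If $d=2$, then $X$ is a quadric in $\PP^4$. If $d>2$, then $k=A^2L=0$, so
$A|_Y=K_Y+L|_Y$ is numerically trivial, again by the Hodge index theorem.
Then $-K_Y$ is ample and $Y$ is rational, so $K_Y+L|_Y$ is trivial.
\end{proof}

\section{Recovering the threefold from its hyperplane
  section}\label{sec:end}

Assume now that $-K_Y=L|_Y$, and let $\delta$ be a vanishing cycle. Since
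$Y$ is rational, $H^i(\Oo_Y)=0$ for $i=1,2$, and the same holds for $X$
by the Lefschetz theorem. So $\Pic=H^2(\,\cdot\,,\Z)$ for both varieties,
and restriction identifies $\Pic X$ with a primitive sublattice of
corank one in $\Pic Y$. This sublattice is orthogonal to $\delta$, hence
\begin{equation}\label{eq:Pic}
  \Pic X=\delta^\perp\subset\Pic Y.
\end{equation}
In particular, $K=-2L$ and $\delta$ is a root, so Lemma~\ref{roots}
applies.

\begin{lemma}\label{extension}
Let $R\subset Y$ be a line or a smooth conic with $R\cdot\delta=0$, and
let $F\in\Pic X$ be the extension of $\Oo_Y(R)$. Then the restriction
$H^0(X,F)\to H^0(Y,\Oo_Y(R))$ is surjective.
\end{lemma}

\begin{proof}
Let $j\ge0$. Every section of $\Oo_R(j)$ is the restriction of a form of
degree~$j$, and $H^1(\Oo_Y(j))=0$ by Kodaira vanishing. Hence
$H^1(Y,jL-R)=0$, and $H^1(Y,R-(j+1)L)=0$ by Serre duality. So all the
maps
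\[
  H^1(X,F-(j+2)L)\to H^1(X,F-(j+1)L)
\]
are surjective. These groups vanish for $j\gg0$, whence $H^1(X,F-L)=0$.
\end{proof}

\begin{proposition}\label{case-a}
In case \textup{(a)} of Lemma~\ref{roots}, $X$ is one of the varieties in
items \textup{(2)} and~\textup{(3)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_r\in S$ be the points blown up by~$\sigma$. The lines
$\ell_i=\sigma^{-1}(p_i)$ are orthogonal to $\delta$, so by
Lemma~\ref{extension} each $\ell_i$ is cut out on $Y$ by an effective
divisor $E_i\subset X$. This divisor has degree~$1$, so it is a plane.
By~\eqref{eq:Pic}, the class $f_1+f_2$ extends to some $D\in\Pic X$, and
the formula $-K_Y=2(f_1+f_2)-\sum\ell_i$ gives
\begin{equation}\label{eq:2D}
  2D=L+E_1+\dots+E_r.
\end{equation}
Since $D\cdot\ell_i=0$, the bundle $D$ is trivial on each plane~$E_i$. It
follows from~\eqref{eq:2D} that $D$ is nef and that $2D^3=D^2L=2$.

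As $D-L=K+(D+L)$, Kodaira vanishing gives $H^1(X,D-L)=0$. So the four
sections that define $\sigma\colon Y\to S\subset\PP^3$ extend to sections
of~$D$. Their base locus misses $Y$ and is therefore finite. They define
a map $\ph\colon X\dashrightarrow\PP^3$ extending~$\sigma$. If the image
of $\ph$ were $S$, the pullback of the first ruling would be a divisor
class on $X$ restricting to $f_1$, which is impossible because
$f_1\cdot\delta=-1$. Hence $\ph$ is dominant.

Three independent planes through a general point of $\PP^3$ give three
divisors in $|D|$. Their intersection is the disjoint union of the base
locus and a nonempty finite fiber of~$\ph$. Since $D^3=1$, the base locus
is empty and $\ph$ is a birational morphism.

Thus $H^0(X,2D)=H^0(\Oo_{\PP^3}(2))$ and $\ph(E_i)=p_i$.
By~\eqref{eq:2D}, $H^0(X,L)$ is the space of quadratic forms vanishing at
$p_1,\dots,p_r$. If $r\ge2$, all these forms are proportional on the line
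$p_1p_2$, so they do not separate the points of $X$ lying over two
general points of this line. As $L$ is very ample, $r\le1$. Hence $|L|$
embeds $X$ as the closure of the image of $\PP^3$ under the system of all
quadrics, or of all quadrics through one point. The given embedding of
$X$ is this one or an isomorphic projection of it.
\end{proof}

\begin{proposition}\label{case-b}
In case \textup{(b)} of Lemma~\ref{roots}, $X$ is the Segre variety
$\PP^1\times\PP^1\times\PP^1\subset\PP^7$.
\end{proposition}

\begin{proof}
The three pencils of conics $|h-e_i|$ on $Y$ have no base points and are
orthogonal to~$\delta$. By Lemma~\ref{extension} they extend to pencils
on~$X$. A nonempty base locus of such a pencil would contain a curve and
so would meet~$Y$. Hence we obtain a morphism
$\ph\colon X\to(\PP^1)^3$. Since $\sum(h-e_i)=-K_Y$, we have
$\ph^*\Oo(1,1,1)=L$, so $\ph$ is finite. Its degree is one, because
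$L^3=K_Y^2=6=\Oo(1,1,1)^3$. Thus $\ph$ is an isomorphism, and $|L|$ gives
the Segre embedding.

A general pencil of $2\times2$ matrices is spanned by two matrices of
rank one. So the secant variety of the Segre variety is all of $\PP^7$,
and there are no isomorphic projections.
\end{proof}

Theorem~\ref{main} now follows from Propositions~\ref{order2},
\ref{DelPezzo}, \ref{case-a}, and~\ref{case-b}.

\end{document}
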